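\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assump}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tm}{\widetilde{\mu}}
\newcommand{\err}{\mathfrak{e}}

\begin{document}
\title{Sharp pathwise estimates for effective dynamics:\\
an anticipating coupling for nonlinear vectorial reaction coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
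The pathwise estimate of Leli\`evre and Zhang for effective dynamics contains a term which
measures how the diffusion matrix of the reaction coordinate varies on its level sets. In a
slow-fast system this term does not tend to zero. We remove it by coupling the two dynamics in an
anticipating way. If that matrix is bounded and the effective dynamics is uniformly elliptic, the
term is replaced by $\rho^{-1}\log^2\rho$, where $\rho$ is the Poincar\'e constant of the level
sets. The result holds in every dimension and needs only Lipschitz effective coefficients. No
coupling achieves a better order, logarithm included.
\end{abstract}

\section{Introduction}
Model reduction in molecular dynamics usually starts from a reversible diffusion in a space of
large dimension $n$,
\begin{align}
 dx(s)=-(a\nabla V)(x(s))\,ds+\beta^{-1}(\nabla\cdot a)(x(s))\,ds
 +\sqrt{2\beta^{-1}}\,\sigma(x(s))\,dw(s).
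 \label{full}
\end{align}
Here $V$ and $\sigma$ are smooth and $a=\sigma\sigma^T$ is uniformly positive definite. The process
is assumed not to explode. Its generator is $\cL$ and its invariant probability measure is
$\mu\propto e^{-\beta V}dx$. One observes only $\xi(x(s))$, for a reaction coordinate
$\xi:\R^n\to\R^m$. This process is not Markovian, and Legoll and Leli\`evre~\cite{LL} proposed to
replace it by the effective dynamics
\begin{align}
 dz(s)=\tb(z(s))\,ds+\sqrt{2\beta^{-1}}\,\ts(z(s))\,d\tw(s),
 \label{eff}
\end{align}
where, with $\Phi=\nabla\xi\,a\,\nabla\xi^T$,
\[
 \tb(z)=\E_\mu[\cL\xi\mid\xi=z],\qquad \ts(z)=\big(\E_\mu[\Phi\mid\xi=z]\big)^{1/2}.
\]

Time marginals of the two processes were compared in~\cite{LL,DLPSS}, and trajectories were first
compared in~\cite{LLO}, for $\xi(x)=x_1$ and $a=I$. For general $\xi$ and $a$, Leli\`evre and
Zhang~\cite[Theorem~1]{LZ} drive both processes by the same noise and prove, at equilibrium,
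\begin{align}
 \E\sup_{s\le t}|\xi(x(s))-z(s)|^2\le
 \frac{3t}{\beta\rho}\Big(\frac{27\kappa_1^2}{2\rho}+\frac{32\kappa_2^2}{\beta}\Big)e^{Lt}.
 \label{LZ}
\end{align}
The constant $\rho$ is a Poincar\'e constant on the level sets of $\xi$, while $\kappa_1$ and
$\kappa_2$ measure the variation of $\cL\xi$ and $\Phi^{1/2}$ along them. The $\kappa_2$ term is
absent in~\cite{LLO}. It was suggested in~\cite[Remark~2]{LZ} that it is needed in general, and it
reappears in the non-reversible estimates of Legoll, Leli\`evre and Sharma~\cite{LLS}.

A two-dimensional example shows why this term matters. Take $\beta=1$, $\xi(x)=x_1$,
$a=\mathrm{diag}(f(x_2),1/\delta)$ and $V=x_1^2/(2r^2)+U(x_2)$, so that
\begin{align}
 dx_1=-r^{-2}f(x_2)\,x_1\,ds+\sqrt{2f(x_2)}\,dw_1,\qquad
 dx_2=-\delta^{-1}U'(x_2)\,ds+\sqrt{2/\delta}\,dw_2.
 \label{example}
\end{align}
As $\delta\to0$, the quantities $\rho$, $\kappa_1^2$ and $\kappa_2^2$ are all of order $1/\delta$.
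The right hand side of \eqref{LZ} therefore stays of order one, although $x_1$ converges in law to
$z$. This is the known failure of strong averaging when the slow noise depends on the fast
variable~\cite{Liu}.

We ask how close the trajectories are under the \emph{best} coupling. For scalar linear $\xi$, a
bound which does vanish in slow-fast scalings is obtained in~\cite[Remark~3.12]{LLS} from a
Dubins--Schwarz time change. That device has no general analogue for $m\ge2$~\cite{MP}. It is also
lossy, since a clock error of size $\delta^{1/2}$ moves a Brownian path by about $\delta^{1/4}$.
Other related results are weak rates for smooth observables at a fixed time~\cite{RSX}, and
Kifer's couplings, with an unspecified exponent, for slow motions driven by an autonomous mixing
process~\cite{Kifer}.

Our main result replaces the $\kappa_2$ term in \eqref{LZ} by $C\rho^{-1}\log^2(e+\rho t)$. In
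\eqref{example}, the trajectories then differ by $\delta^{1/2}\log(1/\delta)$, and we prove that
this is the exact order. It is the rate of the Koml\'os--Major--Tusn\'ady approximation of random
walks~\cite{KMT}, from which we borrow the idea of working on all dyadic scales. The use of such
couplings for SDEs has a precedent in Davie's work on numerical schemes~\cite{Davie}.

The proof has three ingredients. Firstly, the Feynman--Kac method of~\cite{GLWY} shows that time
averages of $\Phi-\ts^2\circ\xi$ are sub-Gaussian. Secondly, we pass from fine to coarse scales by
predictable rotations of Gaussian vectors, which carry the excess variance of each block into the
next one, where it is averaged. Thirdly, only an \emph{additive} part of the noise undergoes this
anticipating operation. The multiplicative part remains a martingale in a common filtration, so
Lipschitz coefficients suffice and no L\'evy area has to be controlled. To our knowledge the last
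two ingredients are new.

Section~\ref{sec-results} contains the assumptions and the results, and
Section~\ref{sec-scales} applies them to the three scalings considered in~\cite{LZ}. The multiscale
coupling is built in Section~\ref{sec-network}, and the upper bounds are proved in
Section~\ref{sec-proof}. Appendix~\ref{app-theta} proves Lemma~\ref{lem-theta}, and
Appendix~\ref{app-lower} proves the lower bounds.

\section{Notations, assumptions, and main results}\label{sec-results}
\subsection{Notations}
Let $\tm$ be the image of $\mu$ under $\xi$, and let $\mu_z$ be the conditional measure on
$\Sigma_z=\{\xi=z\}$. The dynamics \eqref{eff} is reversible with respect to
$\tm$~\cite{LL,ZHS}. Following~\cite{LZ}, we set $A=\Phi^{1/2}$,
$\Pi=I-\nabla\xi^T\Phi^{-1}\nabla\xi\,a$ and
\[
 \cE(u,u)=\frac1\beta\int a\nabla u\cdot\nabla u\,d\mu,\qquad
 \cE_z(u,u)=\frac1\beta\int_{\Sigma_z}a\Pi\nabla u\cdot\Pi\nabla u\,d\mu_z.
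\]
Since $a-\Pi^Ta\Pi=a\nabla\xi^T\Phi^{-1}\nabla\xi\,a\ge0$, we have
\begin{align}
 \cE(u,u)\ge\int\cE_z(u,u)\,d\tm(z).\label{forms}
\end{align}
The functions $\varphi=\cL\xi-\tb\circ\xi$ and $g=\Phi-\ts^2\circ\xi$ have mean zero under every
$\mu_z$. Unless stated otherwise, $x(0)\sim\mu$.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_2$ for the operator, Frobenius and $L^2(\PP)$
norms. Scalar functions act on symmetric matrices through their spectra. Expanding in the two
eigenbases gives
\begin{align}
 \|f(B)-f(B')\|_F\le\mathrm{Lip}(f)\,\|B-B'\|_F,\label{lipmat}
\end{align}
where the Lipschitz constant is taken on an interval containing both spectra.

\subsection{Assumptions}
The first four assumptions are those of~\cite{LZ}.
\begin{assump}\label{A1}
The map $\xi$ is $C^3$ and onto, and $\nabla\xi$ has rank $m$ everywhere.
\end{assump}
\begin{assump}\label{A2}
The coefficients $\tb$ and $\ts$ are Lipschitz, with constants $L_b$ and $L_\sigma$ (the latter for
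the Frobenius norm).
\end{assump}
\begin{assump}\label{A3}
The quantities $\kappa_1^2=\beta\sum_i\int\cE_z(\cL\xi_i,\cL\xi_i)\,d\tm$ and
$\kappa_2^2=\beta\sum_{i,j}\int\cE_z(A_{ij},A_{ij})\,d\tm$ are finite.
\end{assump}
\begin{assump}\label{A4}
For some $\rho>0$, $\mathrm{Var}_{\mu_z}(u)\le\rho^{-1}\cE_z(u,u)$ for all $z$ and $u$.
\end{assump}
We add one more. Theorem~\ref{thm-lower} shows that it cannot simply be omitted.
\begin{assump}\label{A5}
For some $\Lambda>0$, $\Phi(x)\le\Lambda I$ for all $x$.
\end{assump}

We call a number $\vartheta>0$ \emph{admissible} if, for all $z,i,j$ and $u\in C_c^\infty(\R^n)$,
\begin{align}
 \Big|\int g_{ij}\,u^2\,d\mu_z\Big|\le2\vartheta\,\|u\|_{L^2(\mu_z)}\,\cE_z(u,u)^{1/2}.
 \label{theta}
\end{align}
This is a transportation-information inequality in the sense of~\cite{GLWY}, and the following
criteria come from that circle of ideas.

\begin{lemma}\label{lem-theta}
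Let Assumptions~\ref{A1} and~\ref{A5} hold.
\begin{enumerate}
\item Under Assumption~\ref{A4}, $\vartheta=\Lambda/\sqrt\rho$ is admissible.
\item Let $\nabla^z$ be the gradient for a Riemannian metric on $\Sigma_z$. Suppose that, for all
$z$ and $u$,
\[
 \mathrm{Ent}_{\mu_z}(u^2)\le2\alpha\int|\nabla^zu|^2d\mu_z,\qquad
 \int|\nabla^zu|^2d\mu_z\le c\,\cE_z(u,u),\qquad|\nabla^z\Phi_{ij}|\le K.
\]
Then $\vartheta=K\alpha\sqrt c$ is admissible, and Assumption~\ref{A4} holds with
$\rho=1/(\alpha c)$.
\end{enumerate}
\end{lemma}

\subsection{Main results}
A \emph{coupling} on $[0,t]$ is a Brownian motion $\tw$, defined on an extension of the probability
space and independent of $x(0)$, together with the solution $z$ of \eqref{eff} started from
$z(0)=\xi(x(0))$. It is \emph{adapted} if $w$ and $\tw$ are Brownian motions for one filtration to
which $x$ is adapted. The coupling in \eqref{LZ} is adapted.

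\begin{theorem}\label{thm-main}
Let Assumptions~\ref{A1}--\ref{A5} hold, let $\vartheta$ be admissible, and suppose that
$\ts^2\ge\lambda I$ for some $\lambda>0$. For every $t>0$ there is a coupling such that
\begin{align}
 \E\sup_{s\le t}|\xi(x(s))-z(s)|^2\le
 Ce^{Ct}\Big[\frac{\kappa_1^2\,t}{\rho^2}+\vartheta^2\log^2\Big(e+\frac t{\vartheta^2}\Big)\Big].
 \label{main}
\end{align}
In particular, there is a coupling such that
\begin{align}
 \E\sup_{s\le t}|\xi(x(s))-z(s)|^2\le
 Ce^{Ct}\Big[\frac{\kappa_1^2\,t}{\rho^2}+\frac{\log^2(e+\rho t)}{\rho}\Big].\label{main2}
\end{align}
The constant $C$ depends only on $m,\beta,L_b,L_\sigma,\Lambda$ and $\lambda$.
\end{theorem}

This is a special case of the next result, in which no ellipticity is assumed.

\begin{theorem}\label{thm-general}
Let Assumptions~\ref{A1}--\ref{A5} hold and let $\vartheta$ be admissible. Given $t>0$ and
$\lambda\in(0,1]$, put $\ell=\log(e+t/\vartheta^2)$ and
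$\Delta(\lambda)=\int\mathrm{tr}\,(\lambda I-\ts^2)_+\,d\tm$. There is a coupling such that
\begin{align}
 \E\sup_{s\le t}|\xi(x(s))-z(s)|^2\le
 Ce^{Ct}\Big[\frac{\kappa_1^2\,t}{\rho^2}+t\,\Delta(\lambda)
 +\frac{\vartheta^2\ell^2}{\lambda^4}\Big],\label{general}
\end{align}
where $C$ depends only on $m,\beta,L_b,L_\sigma$ and $\Lambda$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Suppose that the $\mu_z$ satisfy a logarithmic Sobolev inequality with constant $\rho$, and
that $\Phi$ is $K$-Lipschitz in the metric of $\cE_z$. Lemma~\ref{lem-theta} gives
$\vartheta=K/\rho$, and \eqref{main} is $\mathcal O(\rho^{-2}\log^2\rho)$. Up to the logarithm,
this is the rate found in~\cite{LLO} for linear $\xi$, whereas \eqref{LZ} is
$\mathcal O(\rho^{-1})$.
\item Since $\Delta(\lambda)\le m\lambda$, the choice $\lambda=(\vartheta\ell)^{2/5}$ bounds the
last two terms in \eqref{general} by $C(1+t)(\vartheta\ell)^{2/5}$ when $\vartheta\ell\le1$. We do
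not claim that this exponent is sharp. We have not been able to decide whether \eqref{main2} holds
without uniform ellipticity of $\ts$.
\item Let $x(0)\sim\bar\mu$ with $d\bar\mu/d\mu\in L^2(\mu)$. Reweighting by this density preserves
the laws of $w$ and $\tw$. As in~\cite[Theorem~2]{LZ}, the Cauchy--Schwarz inequality then bounds
$\E\sup_{s\le t}|\xi(x(s))-z(s)|$ by $\|d\bar\mu/d\mu\|_{L^2(\mu)}$ times the square root of the
bounds above.
\end{enumerate}
\end{remark}

The last result shows that the rate in \eqref{main2} is optimal, that anticipation is necessary,
and that some condition like Assumption~\ref{A5} is needed. We write
$D=\sup_{s\le1}|x_1(s)-z(s)|$.

\begin{theorem}\label{thm-lower}
In \eqref{example}, take $r=1$, $U(y)=y^2/2$, and a smooth $f:\R\to[1,2]$ which equals $2$ on
$[-1,1]$ and $1$ outside $[-2,2]$. There are $c,C>0$ such that the following hold for small
$\delta$.
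\begin{enumerate}
\item The infimum over all couplings satisfies
$c\,\delta\log^2(1/\delta)\le\inf\E D^2\le C\,\delta\log^2(1/\delta)$.
\item Every adapted coupling satisfies $\E D^2\ge c$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[3.] There is a family of systems of the form \eqref{example} which satisfy
Assumptions~\ref{A1}--\ref{A4}, with $\ts\ge1$, $L_b,L_\sigma\le4$, $\kappa_1\le1$,
$\kappa_2^2\le C\rho$ and $\rho\to\infty$, such that $\E D^2\ge c$ for every coupling.
\end{enumerate}
\end{theorem}

\section{Application to systems with separated time scales}\label{sec-scales}
Three regimes are studied in~\cite[Section~3]{LZ}. In Case~1 the potential has a stiff part
$V_1/\epsilon$ which is convex on the level sets, and we put $\delta=1$. In Case~2 the matrix $a$
is of order $1/\delta$ along the level sets. Case~3 combines the two. In this section $\nabla^z$
is the Euclidean gradient on $\Sigma_z$.

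\begin{corollary}\label{cor}
Let the hypotheses of Theorem~\ref{thm-main} hold with $L_b,L_\sigma,\Lambda,\lambda$ independent
of $\epsilon$ and $\delta$. Suppose that $\kappa_1^2\le C_1/\delta$ and
$\int|\nabla^zu|^2d\mu_z\le C_1\delta\,\cE_z(u,u)$ for all $z$ and $u$.
\begin{enumerate}
\item (Case 2.) If $\mathrm{Var}_{\mu_z}(u)\le C_1\int|\nabla^zu|^2d\mu_z$, there is a coupling with
\[
 \E\sup_{s\le t}|\xi(x(s))-z(s)|^2\le Ce^{Ct}\,\delta\log^2(e+t/\delta).
\]
\item (Cases 1 and 3.) If $\mathrm{Ent}_{\mu_z}(u^2)\le C_1\epsilon\int|\nabla^zu|^2d\mu_z$ and
$|\nabla^z\Phi_{ij}|\le C_1$, there is a coupling with
\[
 \E\sup_{s\le t}|\xi(x(s))-z(s)|^2\le
 Ce^{Ct}\,\epsilon^2\delta\log^2\big(e+t/(\epsilon^2\delta)\big).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case $\rho$ can be taken proportional to $1/\delta$, and we use \eqref{main2}. In the
second case Lemma~\ref{lem-theta} gives $\rho$ proportional to $1/(\epsilon\delta)$ and
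$\vartheta^2$ proportional to $\epsilon^2\delta$, and we use \eqref{main}.
\end{proof}

The logarithmic Sobolev inequality above comes at no extra cost. In~\cite[Appendix~B]{LZ} the
Poincar\'e inequality is derived from a curvature bound and a bounded perturbation, and both steps
also give the logarithmic Sobolev inequality~\cite[Chapter~5]{BGL}. For fixed $t$, the orders of
the mean square error compare as follows. Optimality of the logarithm is claimed in Case~2 only.
\begin{center}
\begin{tabular}{l|ccc}
 &Case 1&Case 2&Case 3\\\hline
\cite[Corollaries 1--3]{LZ}&$\epsilon$&$1$&$\epsilon$\\
Corollary~\ref{cor}&$\epsilon^2\log^2\epsilon$&$\delta\log^2\delta$&
$\epsilon^2\delta\log^2(\epsilon^2\delta)$
\end{tabular}
\end{center}

\section{Preliminary estimates: a multiscale coupling of Gaussian sums}\label{sec-network}
In this section constants depend only on $m$. We begin with a standard maximal inequality.

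\begin{lemma}\label{lem-max}
Let $Y_1,\dots,Y_q$ be random vectors, each of dimension at most $d$, such that
$\E e^{\theta\cdot Y_i}\le e^{v|\theta|^2}$ for all $\theta$. Then
$\big\|\max_i|Y_i|^2\big\|_2\le Cv(d+\log q)$.
\end{lemma}
\begin{proof}
Integrating the hypothesis over $\theta\sim N(0,I/(4v))$ gives $\E e^{|Y_i|^2/(8v)}\le2^{d/2}$.
Hence $\max_i|Y_i|^2$ exceeds $8v(d+\log q+u)$ with probability at most $e^{-u}$.
\end{proof}

Fix a filtration $(\F_s)_{0\le s\le t}$. Consider a finite family of random vectors
$\eta_i\in\R^m$, each with a deterministic \emph{start time} $s_i\in[0,t]$. We call the family
\emph{white} if every $\eta_i$ is standard Gaussian and independent of
$\F_{s_i}\vee\sigma(\eta_j:j\ne i)$. The $\eta_i$ need not be $\F_t$-measurable. A vector is
\emph{fresh} if it is standard Gaussian and independent of $\F_t$ and of everything constructed
before it. A white family clearly stays white when we delete a member, lower a start time, or add a
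fresh vector with any start time.

\begin{lemma}\label{lem-white}
Let $\eta_{\mathcal I}=(\eta_i)_{i\in\mathcal I}$ be members of a white family with start times at
least $s$. Then $\eta_{\mathcal I}$ is standard Gaussian and independent of
$\mathcal H=\F_s\vee\sigma(\eta_j:j\notin\mathcal I)$. If $O$ is an $\F_s$-measurable orthogonal
matrix, the family stays white when $\eta_{\mathcal I}$ is replaced by $O\eta_{\mathcal I}$, with
start time $s$.
\end{lemma}
\begin{proof}
The first claim follows by applying the definition to the members of $\eta_{\mathcal I}$ one at a
time. By rotation invariance, $O\eta_{\mathcal I}$ is also standard Gaussian and independent of
$\mathcal H$. This gives the required property for the new members.

Now let $i\notin\mathcal I$. If $s_i\ge s$, then $O\eta_{\mathcal I}$ is measurable with respect to
$\F_{s_i}\vee\sigma(\eta_{\mathcal I})$, so $\eta_i$ keeps its property. If $s_i<s$, put
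$\mathcal A=\F_{s_i}\vee\sigma(\eta_j:j\notin\mathcal I,\ j\ne i)$. Then $\eta_i$ is independent of
$\mathcal A$, and $O\eta_{\mathcal I}$ is independent of
$\mathcal A\vee\sigma(\eta_i)\subset\mathcal H$. Thus the three are mutually independent.
\end{proof}

For positive definite matrices $v,v'$, the matrix
\[
 O(v,v')=\begin{pmatrix}
 (v+v')^{-1/2}\,v^{1/2}&(v+v')^{-1/2}\,v'^{1/2}\\
 (v^{-1}+v'^{-1})^{-1/2}\,v^{-1/2}&-(v^{-1}+v'^{-1})^{-1/2}\,v'^{-1/2}
 \end{pmatrix}
\]
is orthogonal, smooth in $(v,v')$, and homogeneous of degree zero. If $\eta$ is a member of a white
family, we call $v^{1/2}\eta$ a \emph{piece of variance $v$}. When $v,v'$ are $\F_s$-measurable and
the members involved start no earlier than $s$, Lemma~\ref{lem-white} allows two operations at
time $s$.
\begin{itemize}
\item \emph{Merging.} Put $(\eta^+,d)=O(v,v')(\eta,\eta')$. Then
$(v+v')^{1/2}\eta^+=v^{1/2}\eta+v'^{1/2}\eta'$. We call $d$ the \emph{detail}.
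\item \emph{Splitting.} Apply $O(v,v')^T$ to $(\eta^+,d)$, with $d$ fresh. This writes a piece of
variance $v+v'$ as a sum of two pieces, of variances $v$ and $v'$.
\end{itemize}

Let $N\ge2$ and $J=\lceil\log_2N\rceil$. Given matrices $\gamma_1,\dots,\gamma_N$, put
$\gamma_l=0$ for all other integers $l$, and define
\begin{gather*}
 K(j,i)=\{2^j(i-2)+2,\dots,2^j(i-1)+1\},\qquad
 \gamma^j_i=2^{-j}\sum_{l\in K(j,i)}\gamma_l,\\
 \cC_k=\{(j,i):0\le j\le J,\ |i-2^{-j}k|\le8\},\qquad
 \Gamma^2=\max_{1\le k\le N}\sum_{(j,i)\in\cC_k}2^j\|\gamma_i^j\|^2.
\end{gather*}
Note that $\gamma^0_i=\gamma_i$, $\gamma_0^j=0$ and
$\gamma_i^{j+1}=\frac12(\gamma^j_{2i-2}+\gamma^j_{2i-1})$. Each $\cC_k$ has at most $17$ elements on
each level $j$.

\begin{prop}\label{prop-network}
There is $c_*=c_*(m)\in(0,1/8]$ with the following property. Let $\eta_1,\dots,\eta_N$ belong to a
white family, with start times $s_1\le\dots\le s_N$. Let $\gamma_l$ be symmetric and
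$\F_{s_l}$-measurable, with $\|\gamma_l\|\le c_*$. Then $\eta_1,\dots,\eta_N$ can be replaced by
vectors $\zeta_1,\dots,\zeta_N$ with start time $0$, so that the family stays white and
\[
 \max_{k\le N}\Big|\sum_{l\le k}\big((I+\gamma_l)^{1/2}\eta_l-\zeta_l\big)\Big|\le C\,\Gamma\,\Theta,
\]
where $\Theta\ge0$ is a random variable with $\|\Theta^2\|_2\le CJ$.
\end{prop}

\begin{proof}
Put $N_j=2^{J+3-j}-1$, so that $N_j=2N_{j+1}+1$ and $N_J=7$. Add fresh vectors $\eta_l$,
$N<l\le N_0$, with start time $t$.

\emph{Step 1: from fine to coarse.} For $j=0,\dots,J$ we construct pieces
\[
 y_i^j=2^{j/2}(I+\gamma_i^j)^{1/2}\eta_i^j,\qquad1\le i\le N_j,
\]
whose start times $s^j_i$ are nondecreasing in $i$, and such that $\gamma_i^j$ is
$\F_{s_i^j}$-measurable. Level $0$ is given. Suppose that level $j<J$ has been built.

For $0\le i\le N_{j+1}$, split $y^j_{2i+1}=q_i+p_{i+1}$ at time $s^j_{2i+1}$, with variances
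\[
 2^j\big(\tfrac12I-\gamma^j_{2i}\big)\ \text{ for }q_i,\qquad
 2^j\big(\tfrac12I+\gamma^j_{2i}+\gamma^j_{2i+1}\big)\ \text{ for }p_{i+1}.
\]
For $1\le i\le N_{j+1}$, merge $y^j_{2i}$ and $q_i$ at time $s^j_{2i}$. The result has the
\emph{deterministic} variance $\frac32\,2^jI$. It can therefore be merged with $p_i$ at the earlier
time $s_i^{j+1}:=s^j_{2i-1}$. We obtain
\[
 y_i^{j+1}=p_i+y^j_{2i}+q_i,\qquad\text{of variance }2^{j+1}(I+\gamma_i^{j+1}),
\]
and two details, which we collect in $d_i^{j+1}\in\R^{2m}$.

The end pieces $q_0$ and $p_{N_{j+1}+1}$ are left over. Both have variance $2^{j-1}I$. Indeed
$\gamma_0^j=0$, and $\gamma^j_{N_j-1}=\gamma^j_{N_j}=0$ because
$\min K(j,N_j-1)=2^{J+3}-2^{j+2}+2>N$. We denote their normalized versions by $d^{j+1}_0$ and
$d^{j+1}_{N_{j+1}+1}$.

At the end, all the $d_i^j$, the seven vectors $\eta_i^J$ and the untouched members of the original
family form a white family.

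\emph{Step 2: the vectors $\zeta_l$.} Inverting the two merges gives
\[
 (p_i,y^j_{2i},q_i)=2^{j/2}\,P(\gamma^j_{2i-2}+\gamma^j_{2i-1},\gamma^j_{2i})\,
 (\eta_i^{j+1},d_i^{j+1}),
\]
where $P$ is a smooth matrix function which does not depend on $i$ or $j$. At the origin,
$P(0,0)$ is $\mathrm{diag}(\frac12I,I,\frac12I)^{1/2}$ times an orthogonal matrix, and
\[
 P(0,0)(\eta,d)=\sqrt2\,\big(\tfrac14\eta,\tfrac12\eta,\tfrac14\eta\big)+Qd.
\]
Here $Q$ is a constant matrix, and the three components of $Qd$ add up to zero. Consequently
\begin{gather}
 (p_i,y^j_{2i},q_i)=\big(\tfrac14,\tfrac12,\tfrac14\big)y_i^{j+1}+2^{j/2}Qd_i^{j+1}+e_i^j,
 \label{inverse}\\
 |e_i^j|\le C\,2^{j/2}\max_{2i-2\le l\le2i}\|\gamma^j_l\|\,
 \big(|\eta_i^{j+1}|+|d_i^{j+1}|\big).\label{local}
\end{gather}
We now run \eqref{inverse} from coarse to fine without the error term. Put
$\zeta_i^J=2^{J/2}\eta_i^J$ and
\[
 (\bar p_i,\zeta^j_{2i},\bar q_i)=\big(\tfrac14,\tfrac12,\tfrac14\big)\zeta_i^{j+1}
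 +2^{j/2}Qd_i^{j+1},\qquad\zeta^j_{2i+1}=\bar q_i+\bar p_{i+1},
\]
with $\bar q_0=q_0$ and $\bar p_{N_{j+1}+1}=p_{N_{j+1}+1}$. By downward induction and the form of
$P(0,0)$, the vector $(2^{-j/2}\zeta_i^j)_i$ is obtained from the $\eta^J_i$ and the details of
levels above $j$ by a deterministic matrix with orthonormal rows. Set $\zeta_l=\zeta_l^0$.
Lemma~\ref{lem-white} with $s=0$, followed by deletions, shows that the resulting family is white.

\emph{Step 3: partial sums.} Let $D_k^j=\sum_{l\le k}(y_l^j-\zeta_l^j)$, with $D_0^j=0$. A complete
triple $(p_i,y^j_{2i},q_i)$ has sum $y_i^{j+1}$, and its counterpart has sum $\zeta^{j+1}_i$. Hence,
for $1\le i\le N_{j+1}$,
\[
 \big|D^j_{2i-1}-\tfrac34D^{j+1}_{i-1}-\tfrac14D_i^{j+1}\big|\le|e^j_i|,\qquad
 \big|D^j_{2i}-\tfrac14D^{j+1}_{i-1}-\tfrac34D_i^{j+1}\big|\le2|e^j_i|,
\]
and $D^j_{N_j}=D^{j+1}_{N_{j+1}}$.

Fix $k\le N$. These relations give indices $k_0=k$ and
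$k_{j+1}\in\{\lceil k_j/2\rceil-1,\lceil k_j/2\rceil\}$ such that
\[
 |D^j_{k_j}|\le|D^{j+1}_{k_{j+1}}|+2|e^j_{\lceil k_j/2\rceil}|.
\]
We stop if $k_j=0$, and the error term is absent if $k_j=N_j$. By induction $|k_j-2^{-j}k|\le2$, so
all the indices which appear in \eqref{local} belong to $\cC_k$. On the top level,
$|D_i^J|\le C\sum_{l\le7}2^{J/2}\|\gamma_l^J\|\,|\eta_l^J|$, and these seven indices also belong to
$\cC_k$.

Let $m_j$ and $m_j'$ be the maxima of $|\eta_i^j|$ and of $|d_i^j|$ over those $(j,i)\in\cC_k$ for
which they are defined, with $m_0'=0$. The Cauchy--Schwarz inequality yields
\[
 |D_k^0|\le C\,\Gamma\Big(\sum_{j=0}^J(m_j^2+m_j'^2)\Big)^{1/2}.
\]

\emph{Step 4: the Gaussian factor.} By \eqref{inverse}, $y^j_l$ involves only the variables of level
$j+1$ whose index is within $1/2$ of $l/2$. The weights of the $y_i^{j+1}$ in it add up to at most
$1/2$. After normalization, we get
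\[
 m_j\le(2^{-1/2}+Cc_*)\,m_{j+1}+Cm'_{j+1}.
\]
Choose $c_*$ so that $2^{-1/2}+Cc_*\le3/4$. Young's convolution inequality then gives
$\sum_jm_j^2\le C(m_J^2+\sum_jm_j'^2)$. Thus we can take
\[
 \Theta^2=\max_{k\le N}\Big(\sum_{i\le7}|\eta_i^J|^2+\sum_{(j,i)\in\cC_k}|d_i^j|^2\Big).
\]
This is a maximum of $N\le2^J$ chi-square variables, each with at most $CJ$ degrees of freedom.
Lemma~\ref{lem-max} gives $\|\Theta^2\|_2\le CJ$.
\end{proof}

\section{Pathwise estimates: Proof of Theorem~\ref{thm-main} and Theorem~\ref{thm-general}}
\label{sec-proof}
We first prove a statement about It\^o processes, in which reversibility plays no role.

\begin{prop}\label{prop-ito}
Let $0<\lambda\le1\le K$ and $\vartheta>0$. On $[0,t]$, let
\[
 X_s=X_0+\int_0^sb(X_u)\,du+R_s+M_s
\]
be a continuous adapted process in $\R^m$. Here $M$ is a continuous martingale with $M_0=0$ and
$d\langle M\rangle_s=H_s\,ds$, and $R$ satisfies $R_*:=\|\sup_{s\le t}|R_s|\|_2<\infty$. Let $S$ be a
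symmetric matrix function on $\R^m$ and put $g_s=H_s-S(X_s)$. Assume that:
\begin{enumerate}
\item[(i)] $b$ and $S^{1/2}$ are $K$-Lipschitz, $\lambda I\le S\le KI$ and $0\le H_s\le KI$;
\item[(ii)] $\E|b(X_0)|^2\le K$ and $\E|X_s-X_{s'}|^2\le K|s-s'|$;
\item[(iii)] $\E\exp\big(\int_0^t\psi(s)(g_s)_{ij}\,ds\big)\le\exp\big(\vartheta^2\int_0^t\psi^2\big)$
for all $i,j$ and all deterministic step functions $\psi$.
\end{enumerate}
Then an extension of the probability space carries a Brownian motion $W$, independent of $\F_0$,
such that the solution of $dZ=b(Z)\,ds+S^{1/2}(Z)\,dW$, $Z_0=X_0$, satisfies
\[
 \Big\|\sup_{s\le t}|X_s-Z_s|\Big\|_2\le Ce^{Ct}(R_*+\err),\qquad
 \err=\lambda^{-2}\vartheta\ell,\quad\ell=\log(e+t/\vartheta^2).
\]
The constant $C$ depends only on $m$ and $K$.
\end{prop}

\begin{proof}
Let $h_*=C_0\lambda^{-2}\vartheta^2\ell$, where $C_0=C_0(m)\ge2$ is fixed below. If $t\le h_*$, take
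$W$ independent of $\F_t$. The inequalities of Gronwall and Doob bound the error by
$e^{Kt}(R_*+C\sqrt t)$, and $\sqrt t\le C\err$.

Assume now that $t>h_*$. Put $N=\lceil t/h_*\rceil$, $h=t/N\in[h_*/2,h_*]$, $t_k=kh$ and
$I_k=[t_{k-1},t_k]$. Then
\begin{align}
 N\le e^\ell,\qquad J\le C\ell,\qquad t\le\vartheta^2e^\ell,\qquad
 h\ell+h\lambda^{-2}\le C\err^2.\label{sizes}
\end{align}
We call a process \emph{negligible} if the expectation of its squared supremum is at most
$Ce^{Ct}\err^2$. We enlarge the filtration by an independent Brownian motion $W^0$, which does not
affect the hypotheses.

\emph{Step 1: control of the bracket on each block.} Write $S_k=S(X_{t_{k-1}})$ and
$\bar g_k=h^{-1}\int_{I_k}g_s\,ds$. Let $\tau_k$ be the first $s\in I_k$ at which
$\|\int_{t_{k-1}}^s(H_u-S_k)\,du\|$ reaches $\lambda h/4$, with $\tau_k=t_k$ if there is none. Define
the event
\[
 \mathcal B_k=\{\tau_k<t_k\}\cup\{\|\bar g_k\|>c_*\lambda/2\}.
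\]
By (iii) and Chernoff's bound, every interval $T\subset I_k$ satisfies
\begin{align}
 \PP\Big(\Big\|\int_Tg_s\,ds\Big\|\ge\frac{c_*\lambda h}2\Big)
 \le2m^2\exp\Big(-\frac{c_*^2\lambda^2h}{16m^2\vartheta^2}\Big)\le2m^2e^{-3\ell},\label{tail}
\end{align}
provided that $C_0$ is large enough. If $\tau_k<t_k$, then
\[
 \sup_{s\in I_k}\Big\|\int_{t_{k-1}}^sg_u\,du\Big\|\ge\frac{\lambda h}8\qquad\text{or}\qquad
 \int_{I_k}\|S(X_u)-S_k\|\,du\ge\frac{\lambda h}8.
\]
For the first event, we use $\|g_u\|\le K$ and apply \eqref{tail} on a grid of mesh at most
$\lambda h/(16K)$. For the second, we use (ii), the Lipschitz continuity of $S$ and Chebyshev's
inequality. Together with \eqref{sizes}, this gives
\begin{align}
 \PP(\mathcal B_k)\le C(\lambda^{-1}e^{-3\ell}+h\lambda^{-2}),\qquad
 t\max_k\PP(\mathcal B_k)\le C(1+t)\err^2.\label{bad}
\end{align}
Define $\widehat M$ by $\widehat M_0=0$, $d\widehat M=dM$ on $[t_{k-1},\tau_k]$, and
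$d\widehat M=S_k^{1/2}dW^0$ on $[\tau_k,t_k]$. By Doob's inequality and \eqref{bad}, $M-\widehat M$
is negligible. The bracket of $\widehat M$ over $I_k$ equals $h(S_k+G_k)$, where $G_k$ is
$\F_{t_k}$-measurable and $\|G_k\|\le\lambda/4$. We put $G_0=0$.

\emph{Step 2: conditionally Gaussian increments.} We complete each bracket to a value known in
advance, a classical device for martingales (see~\cite{Bolt}). The added noise will be taken out of
the next block, so that it telescopes. Let
\[
 u_k=h\big(\tfrac\lambda2I-G_k\big),\qquad v_k=h(S_k+G_{k-1}).
\]
These matrices are positive definite, and $u_{k-1}+v_k=h(S_k+\frac\lambda2I)$.

We construct by downward induction on $k$ a white family which consists of a vector $\nu_k$ with
start time $t_k$, and of vectors $\widehat\eta_l$, $k<l\le N$, with start times $t_{l-1}$. We begin
with a fresh $\nu_N$. Given the family for some $k\ge1$, put
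\[
 Y_k=\widehat M_{t_k}-\widehat M_{t_{k-1}}+u_k^{1/2}\nu_k.
\]
Since $\nu_k$ is independent of $\F_{t_k}$, for $\theta\in\R^m$ we have
\[
 \E[e^{\mathrm i\theta\cdot Y_k}\mid\F_{t_k}]
 =e^{\mathrm i\theta\cdot(\widehat M_{t_k}-\widehat M_{t_{k-1}})+\frac h2\theta\cdot(S_k+G_k)\theta}\;
 e^{-\frac h2\theta\cdot(S_k+\frac\lambda2I)\theta}.
\]
The first factor is the terminal value of a bounded exponential martingale on $I_k$, so its mean
given $\F_{t_{k-1}}$ is one. Hence $\nu'=(u_{k-1}+v_k)^{-1/2}Y_k$ is standard Gaussian and
independent of $\F_{t_{k-1}}$.

The vector $\nu'$ is measurable with respect to $\F_{t_k}\vee\sigma(\nu_k)$, and by
Lemma~\ref{lem-white} this $\sigma$-field is independent of $(\widehat\eta_l)_{l>k}$. The family
therefore stays white when $\nu_k$ is replaced by $\nu'$, with start time $t_{k-1}$. Splitting at
time $t_{k-1}$ gives
\[
 Y_k=u_{k-1}^{1/2}\nu_{k-1}+v_k^{1/2}\widehat\eta_k,
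\]
which completes the induction. Summing these identities, we obtain
\begin{align}
 \widehat M_{t_k}=\sum_{l\le k}v_l^{1/2}\widehat\eta_l+u_0^{1/2}\nu_0-u_k^{1/2}\nu_k.\label{tele}
\end{align}
Each $\nu_k$ is standard Gaussian and $\|u_k\|\le h$. By Lemma~\ref{lem-max} and \eqref{sizes}, the
last two terms in \eqref{tele} are negligible.

\emph{Step 3: an additive part of the noise.} Put $\gamma_1=0$ and
\[
 \gamma_l=\frac2\lambda\,\bar g_{l-1}\mathbf 1_{\{\|\bar g_{l-1}\|\le c_*\lambda/2\}}
 \quad(2\le l\le N),\qquad v_l'=h\Big(S_l+\frac\lambda2\gamma_l\Big).
\]
Then $v_1=v_1'$. For $l\ge2$ we always have $\|v_l-v_l'\|\le\lambda h$, and outside
$\mathcal B_{l-1}$ we have $v_l-v_l'=\int_{I_{l-1}}(S(X_u)-S_{l-1})\,du$. Both matrices are at least
$\frac12\lambda hI$. Thus \eqref{lipmat} and (ii) give
\[
 \sum_l\E\|v_l^{1/2}-v_l'^{1/2}\|_F^2\le\frac{Ct}\lambda\Big(h+\lambda^2\max_k\PP(\mathcal B_k)\Big)
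 \le C(1+t)\err^2.
\]
By whiteness, $\sum_{l\le k}(v_l^{1/2}-v_l'^{1/2})\widehat\eta_l$ is a martingale for the filtration
$\F_{t_k}\vee\sigma(\widehat\eta_l:l\le k)$. Doob's inequality shows that it is negligible.

Let $\sigma_0=(S-\frac\lambda2I)^{1/2}$. This function is $\sqrt2K$-Lipschitz, by \eqref{lipmat}
applied to $S^{1/2}$ and to $y\mapsto(y^2-\lambda/2)^{1/2}$ on $[\sqrt\lambda,\infty)$. Splitting at
time $t_{l-1}$, we write
\begin{align}
 v_l'^{1/2}\widehat\eta_l=\sqrt h\,\sigma_0(X_{t_{l-1}})\,\omega_l
 +\sqrt{\lambda h/2}\,(I+\gamma_l)^{1/2}\eta_l.\label{split}
\end{align}
The vectors $\omega_l$ and $\eta_l$, $1\le l\le N$, form a white family with start times $t_{l-1}$.

\emph{Step 4: the multiscale coupling.} Apply Proposition~\ref{prop-network} to the $\eta_l$. It
produces vectors $\zeta_l$ which form a white family together with the $\omega_l$. The latter keep
their start times $t_{l-1}$. We claim that
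\begin{align}
 \lambda h\,\E(\Gamma^2\Theta^2)\le C\err^2.\label{claim}
\end{align}
On the event $\Omega_0=\{\max_k\|\bar g_k\|\le c_*\lambda/2\}$ we have
\[
 2^{j/2}\gamma_i^j=\frac2{\lambda\sqrt h}\int_0^t\psi_{ji}(s)\,g_s\,ds,
\]
where $\psi_{ji}$ is $(2^jh)^{-1/2}$ times the indicator of the union of the blocks $I_{l-1}$ with
$l\in K(j,i)$ and $2\le l\le N$. These functions satisfy
$0\le\int\psi_{ji}\psi_{j'i'}\le2^{-|j-j'|/2}$. By Schur's test, the Gram matrix of
$(\psi_{ji})_{(j,i)\in\cC_k}$ has norm at most $17\sum_{p\in\mathbb Z}2^{-|p|/2}<100$.

By (iii), for each $k$ and each entry of $g_s$, the vector of its integrals against these
$\psi_{ji}$ satisfies the hypothesis of Lemma~\ref{lem-max} with $v=100\vartheta^2$ and
$d=17(J+1)$. There are $Nm^2$ such vectors. Therefore
$\|\Gamma^2\mathbf 1_{\Omega_0}\|_2\le C\vartheta^2J/(\lambda^2h)$.

On the complement of $\Omega_0$ we use $\Gamma^2\le CN$, together with
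$\PP(\Omega_0^c)\le Ce^{-2\ell}$, which follows from \eqref{tail} and \eqref{sizes}. Altogether,
\[
 \lambda h\,\E(\Gamma^2\Theta^2)\le C\big(\lambda^{-1}\vartheta^2J^2+tJe^{-\ell}\big)\le C\err^2,
\]
which is \eqref{claim}.

The exponential inequality for continuous martingales and a union bound give
\begin{align}
 \E\max_k\sup_{s\in I_k}|M_s-M_{t_{k-1}}|^2\le Ch\ell\le C\err^2.\label{osc}
\end{align}
Combining Steps 1--3 with \eqref{claim} and \eqref{osc}, we conclude that the process
\begin{align}
 M_s-\sum_{l:\,t_l\le s}\Big(\sqrt h\,\sigma_0(X_{t_{l-1}})\,\omega_l
 +\sqrt{\lambda h/2}\,\zeta_l\Big)\label{Mapprox}
\end{align}
is negligible.

\emph{Step 5: the process $Z$.} Interpolate the increments $\sqrt h\,\omega_l$ and
$\sqrt h\,\zeta_l$ by Brownian bridges which are independent of everything else. This gives a
$2m$-dimensional Brownian motion $(W^1,W^2)$, independent of $\F_0$. Let $Z$ solve
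\[
 dZ=b(Z)\,ds+\sigma_0(Z)\,dW^1+\sqrt{\lambda/2}\,dW^2,\qquad Z_0=X_0,
\]
and denote its martingale part by $M^Z$. By L\'evy's theorem, $W=\int S^{-1/2}(Z)\,dM^Z$ is a
Brownian motion independent of $\F_0$, and $Z$ solves the required equation.

We work for a moment in the filtration generated by $\F_0$, $W^1$ and $W^2$. From (i), (ii) and
Gronwall's inequality we get $\E|b(Z_s)|^2\le Ce^{Ct}$, and hence
$\E|Z_s-Z_{t_{l-1}}|^2\le Ce^{Ct}h$ for $s\in I_l$. By Doob's inequality and the analogue of
\eqref{osc} for $M^Z$, the process \eqref{Mapprox} is also negligible when $(M,X)$ is replaced by
$(M^Z,Z)$. Subtracting, we find
\begin{align}
 X_s-Z_s=\int_0^s\big(b(X_u)-b(Z_u)\big)du
 +\sum_{l:\,t_l\le s}\sqrt h\,\big(\sigma_0(X_{t_{l-1}})-\sigma_0(Z_{t_{l-1}})\big)\omega_l
 +R_s+R_s',\label{diff}
\end{align}
where $R'$ is negligible.

\emph{Step 6: stability.} Let $\mathcal G_k$ be generated by $\F_{t_k}$, by
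$\omega_1,\dots,\omega_k$, by \emph{all} the $\zeta_l$, and by all the bridges. Both $X_{t_k}$ and
$Z_{t_k}$ are $\mathcal G_k$-measurable. Since the family of Step~4 is white, $\omega_{k+1}$ is
independent of $\mathcal G_k$. So the sum in \eqref{diff} is a $(\mathcal G_k)$-martingale, although
$Z$ anticipates $X$.

Put $F(s)=\|\sup_{u\le s}|X_u-Z_u|\|_2$. It is finite, because Gronwall's inequality shows that
$X-X_0$ and $Z-X_0$ have square integrable suprema. With $F_0=R_*+Ce^{Ct}\err$, Doob's inequality
gives
\begin{align}
 F(s)\le F_0+C\int_0^sF(u)\,du+C\Big(\int_0^sF(u)^2du\Big)^{1/2}.\label{gron}
\end{align}
For $\theta>0$, the number $F_\theta=\sup_{s\le t}e^{-\theta s}F(s)$ thus satisfies
$F_\theta\le F_0+C(\theta^{-1}+\theta^{-1/2})F_\theta$. For $\theta$ large, depending only on $C$,
we obtain $F(t)\le2F_0e^{\theta t}$.
\end{proof}

We can now prove the upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm-general}]
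Let $X_s=\xi(x(s))$ and $\ts_\lambda=\max(\ts,\sqrt\lambda)$, in the sense of the spectral calculus.
By \eqref{lipmat}, $\ts_\lambda$ is $L_\sigma$-Lipschitz. Take an independent Brownian motion $w'$
and put
\begin{gather*}
 M^0_s=\sqrt{2\beta^{-1}}\int_0^s(\nabla\xi\,\sigma)(x(u))\,dw(u),\qquad
 M^1_s=\sqrt{2\beta^{-1}}\int_0^s\big(\lambda I-\ts^2(X_u)\big)_+^{1/2}dw'(u),\\
 M=M^0+M^1,\qquad R_s=\int_0^s\varphi(x(u))\,du-M_s^1,\qquad b=\tb,\qquad
 S=2\beta^{-1}\ts_\lambda^2.
\end{gather*}
By It\^o's formula, $X$ has the form required in Proposition~\ref{prop-ito}, with
$g_s=2\beta^{-1}g(x(s))$. Condition (i) holds with $\min(1,2/\beta)\lambda$ in place of $\lambda$,
and with a constant $K$ which does not depend on $\lambda$.

For (ii) we use the forward-backward decomposition~\cite{LyZ}. Fix $s$. The random variable
$M_s^0=X_s-X_0-\int_0^s\cL\xi(x(u))\,du$ is a function of the path. Evaluate this function on the
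time-reversed path, which has the same law. We obtain a variable $\overline M$, distributed like
$M_s^0$, such that
\[
 2(X_s-X_0)=M_s^0-\overline M,\qquad2\int_0^s\cL\xi(x(u))\,du=-M_s^0-\overline M.
\]
Hence both $X_s-X_0$ and the drift integral have $L^2$ norm at most $(2m\Lambda s/\beta)^{1/2}$.
The same argument applies to the stationary reversible process \eqref{eff}. Comparing $\tb(z(0))$
with $\int_0^1\tb(z(s))\,ds$, we get $\|\tb(X_0)\|_2\le(1+L_b)(2m\Lambda/\beta)^{1/2}$. Together
with stationarity, this proves (ii).

For (iii), let $\theta\in\R$ and $u\in C_c^\infty(\R^n)$. By \eqref{theta}, we have
$\theta\int g_{ij}u^2d\mu_z-\cE_z(u,u)\le\theta^2\vartheta^2\int u^2d\mu_z$. Integrating in $z$ and
using \eqref{forms}, we obtain
\[
 \theta\int g_{ij}u^2\,d\mu-\cE(u,u)\le\theta^2\vartheta^2\int u^2\,d\mu.
\]
The self-adjoint semigroup $e^{s(\cL+\theta g_{ij})}$ therefore has norm at most
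$e^{s\theta^2\vartheta^2}$ on $L^2(\mu)$. Let $\psi$ take the values $\theta_1,\dots,\theta_q$ on
consecutive intervals of lengths $s_1,\dots,s_q$. The Feynman--Kac formula and the Markov property
give
\[
 \E\,e^{\int_0^t\psi(s)g_{ij}(x(s))\,ds}
 =\big\langle1,e^{s_1(\cL+\theta_1g_{ij})}\cdots e^{s_q(\cL+\theta_qg_{ij})}1\big\rangle_{L^2(\mu)}
 \le e^{\vartheta^2\int_0^t\psi^2}.
\]
So (iii) holds with $2\vartheta/\beta$ in place of $\vartheta$.

For the remainder we quote~\cite[Lemma~7]{LZ}: under Assumptions~\ref{A1}, \ref{A3} and~\ref{A4},
\begin{align}
 \E\sup_{s\le t}\Big|\int_0^s\varphi(x(u))\,du\Big|^2\le\frac{27\kappa_1^2\,t}{2\beta\rho^2}.
 \label{drift}
\end{align}
With Doob's inequality for $M^1$, this gives $R_*^2\le Ct(\kappa_1^2\rho^{-2}+\Delta(\lambda))$.

Proposition~\ref{prop-ito} now provides a Brownian motion $\tw$, independent of $x(0)$, and a
process $Z$ for which the bound \eqref{general} holds. This process solves \eqref{eff} with
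$\ts_\lambda$ in place of $\ts$. Let $z$ solve \eqref{eff} itself, with the same $\tw$ and the same
initial value. Since $z(s)\sim\tm$ and $(\sqrt\lambda-y)_+^2\le(\lambda-y^2)_+$ for $y\ge0$,
\[
 \big\|\,\|\ts(z(s))-\ts_\lambda(Z_s)\|_F\big\|_2\le\Delta(\lambda)^{1/2}+L_\sigma\|z(s)-Z_s\|_2.
\]
Hence $F(s)=\|\sup_{u\le s}|z(u)-Z_u|\|_2$ satisfies \eqref{gron} with
$F_0=C(t\Delta(\lambda))^{1/2}$. The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $\lambda\le1$. Then $\Delta(\lambda)=0$, and \eqref{general} gives \eqref{main}.
The choice $\vartheta=\Lambda/\sqrt\rho$ from Lemma~\ref{lem-theta} gives \eqref{main2}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem-theta}}\label{app-theta}
Fix $z$ and normalize $u$ so that $\int u^2d\mu_z=1$. Recall that $g_{ij}$ has mean zero under
$\mu_z$, and note that $|g_{ij}|\le\Lambda$.

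For the first part, let $\bar u=\int u\,d\mu_z$. Then
\[
 \Big|\int g_{ij}u^2d\mu_z\Big|=\Big|\int g_{ij}(u-\bar u)(u+\bar u)\,d\mu_z\Big|
 \le2\Lambda\,\mathrm{Var}_{\mu_z}(u)^{1/2}\le\frac{2\Lambda}{\sqrt\rho}\,\cE_z(u,u)^{1/2}.
\]

For the second part, Herbst's argument~\cite[Section~5.4]{BGL} gives
$\int e^{\theta g_{ij}}d\mu_z\le e^{\alpha K^2\theta^2/2}$ for all $\theta\in\R$. By the entropy
inequality,
\[
 \theta\int g_{ij}u^2d\mu_z\le\mathrm{Ent}_{\mu_z}(u^2)+\tfrac12\alpha K^2\theta^2
 \le2\alpha c\,\cE_z(u,u)+\tfrac12\alpha K^2\theta^2.
\]
Optimizing over $\theta$ yields \eqref{theta} with $\vartheta=K\alpha\sqrt c$. Finally, the
logarithmic Sobolev inequality implies
$\mathrm{Var}_{\mu_z}(u)\le\alpha\int|\nabla^zu|^2d\mu_z\le\alpha c\,\cE_z(u,u)$.\qed

\section{Lower bounds: Proof of Theorem~\ref{thm-lower}}\label{app-lower}
Let $\pi\propto e^{-U}dy$ and $\bar f=\int f\,d\pi$. In \eqref{example} we have $\ts^2=\bar f$,
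$\tb(z)=-\bar fz/r^2$ and $\cE_z(u,u)=\delta^{-1}\int(\partial_2u)^2d\pi$. Moreover,
\[
 \kappa_1^2=\frac1{\delta r^2}\int f'^2\,d\pi,\qquad
 \kappa_2^2=\frac1\delta\int\big((\sqrt f)'\big)^2d\pi.
\]
The effective dynamics is a stationary Ornstein--Uhlenbeck process. Its increment over a time $h$
is a centered Gaussian variable of variance $2r^2(1-e^{-\bar fh/r^2})\le2\bar fh$. In the first two
parts, $\rho=1/\delta$ and $\bar f<2$.

\medskip\noindent\emph{Part 1.} The upper bound is \eqref{main2}. For the lower bound we compare
the largest increments over blocks of logarithmic length, as in the Erd\H os--R\'enyi law~\cite{ER}.
Fix $\eta\in(0,1)$ such that $2(1-\eta)^2>\bar f(1+\eta)$. Put $\ell=\log(1/\delta)$,
$h=c_0\delta\ell$ and $N=\lfloor1/h\rfloor$, with $c_0$ to be chosen, and define
\[
 \Psi(y)=\max_{1\le k\le N}|y(kh)-y((k-1)h)|.
\]
For small $\delta$ we have $N\le1/\delta$. A union bound then shows that
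$\Psi(z)^2\le4\bar f(1+\eta)h\ell$ with probability tending to one.

Call a block \emph{good} if $|x_2|<1$ throughout it, and let $p$ be the probability of this event.
Projecting on the first Dirichlet eigenfunction of the Ornstein--Uhlenbeck generator on $(-1,1)$,
we get $p\ge c_1e^{-c_2h/\delta}=c_1\delta^{c_2c_0}$, with absolute constants $c_1,c_2>0$. Choose
$c_0=\eta/(2c_2)$. Then $Np/2\ge\delta^{-(1-\eta)}$ for small $\delta$.

By the Markov property and the spectral gap of $x_2$, the indicators of goodness of two blocks
separated by $i$ other blocks have covariance at most $pe^{-ih/\delta}$. The number of good blocks
thus has variance at most $CNp$. It is therefore at least $\delta^{-(1-\eta)}$ with probability
tending to one.

Given $x_2$, the increments of $\int\sqrt{2f(x_2)}\,dw_1$ over the good blocks are independent
$N(0,4h)$ variables. With probability tending to one, the largest of their squares exceeds
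$8(1-\eta)^2h\ell$. The drift of $x_1$ contributes at most $2h\sup_{s\le1}|x_1(s)|$ on each block.
This is $o(\sqrt{h\ell})$ in probability, because the supremum is bounded in $L^2$ uniformly in
$\delta$.

All these statements concern the two marginal laws only. Hence, uniformly over all couplings, with
probability tending to one,
\[
 2D\ge\Psi(x_1)-\Psi(z)\ge c\sqrt{h\ell}=c\sqrt{c_0\delta}\,\log(1/\delta).
\]

\medskip\noindent\emph{Part 2.} For an adapted coupling,
\[
 x_1(1)-z(1)=-\bar f\int_0^1(x_1-z)\,ds+\int_0^1\varphi(x(s))\,ds+M_1,
\]
where $M=\int\sqrt{2f(x_2)}\,dw_1-\sqrt{2\bar f}\,\tw$ is a martingale. The Kunita--Watanabe
inequality gives
\[
 \E M_1^2\ge2\int\Big(\sqrt f-\sqrt{\bar f}\Big)^2d\pi=:c_3^2>0,
\]
and $c_3$ does not depend on $\delta$. By \eqref{drift}, $(1+\bar f)\|D\|_2\ge c_3-C\sqrt\delta$.

\medskip\noindent\emph{Part 3.} Take $U(y)=\sqrt{1+y^2}$. The measure $\pi$ is a bounded
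perturbation of the two-sided exponential law, so it satisfies a Poincar\'e inequality, and
$\rho=c_4/\delta$ for some $c_4>0$. Fix a smooth function $\chi\ge0$, not identically zero and
supported in $[0,1]$. Put
\[
 \sqrt{f(y)}=1+\frac{\chi(y-y_0)}{\|\chi(\cdot-y_0)\|_{L^2(\pi)}}.
\]
Then $2\le\bar f\le4$. Since $e^{-U}$ varies by a factor of at most $e$ on $[y_0,y_0+1]$, we have
$\kappa_2^2\le C/\delta$ uniformly in $y_0$.

Given $\delta$, choose $y_0$ so large that $x_2$ stays below $y_0$ on $[0,1]$ with probability at
least $1-\delta$. Then choose $r\ge1/\delta$ so large that $\kappa_1\le1$. On the event just
described, $x_1$ solves its equation with $f\equiv1$. Hence $x_1(1)-x_1(0)$ converges in law to
$N(0,2)$ as $\delta\to0$. On the other hand, $z(1)-z(0)$ is centered Gaussian with variance at least
$4-o(1)$. For a small fixed $\eta>0$ and all small $\delta$, every coupling therefore satisfies
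\[
 \PP(D>\eta)\ge\PP\big(|x_1(1)-x_1(0)|\le1\big)-\PP\big(|z(1)-z(0)|\le1+\eta\big)\ge c>0.
\]
This completes the proof.\qed

\end{document}
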